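\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\upsi}{\underline{\psi}}

\begin{document}
\title[Harnack's inequality for equations of mixed type]{On the intrinsic Harnack inequality for doubly nonlinear parabolic equations of mixed type}
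\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An intrinsic Harnack inequality is proved for non-negative, locally bounded weak solutions to
$\rho(x,t)|u_t|^{q-2}u_t=\dvg\A(x,Du)$.
The coefficient $\rho$ is merely measurable and lies between two positive constants, while $\A$ is a variational field of $p$-Laplace type, merely measurable in $x$. Such an equation is neither in divergence nor in non-divergence form. The inequality holds in the whole range $(N-p)q<(N-1)p$, whatever the size of the coefficients. For $q=2$ this is the optimal range $p>2N/(N+1)$ of the parabolic $p$-Laplacian. The proof follows the energy of an elliptic obstacle problem along the running minimum of a super-solution. Examples show that the inequality fails if $(N-p)q>(N-1)p$, or if $\A$ is allowed to depend on time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Harnack inequality for parabolic equations with measurable coefficients is classical in two settings. Moser \cite{Mo} proved it for equations in divergence form, and Krylov \& Safonov \cite{KS} for equations in non-divergence form. Both results can be deduced from growth lemmas, cf.~\cite{FS}. However, these lemmas come from energy estimates in the first case, and from pointwise information on second derivatives in the second.

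The two structures meet in the equation
\begin{equation}\label{Eq:lin}
\rho(x,t)\,u_t=\dvg(a\,Du),
\end{equation}
which describes heat conduction in a rough medium with a rough heat capacity. Chen \& Safonov \cite{CS} call it an equation of \emph{mixed type}. They showed that the Harnack inequality fails for \eqref{Eq:lin}, already in one space dimension, if $\rho$ and $a$ both oscillate in space and time. Positive results are known when $\rho$ does not depend on $t$, or when its variation in $t$ is controlled, cf.~\cite{PE,FS,Pa}. For $a\equiv1$ the theory of \cite{KS} applies; see also \cite{BDD} for solutions that increase in time.

For the parabolic $p$-Laplacian the Harnack inequality has an \emph{intrinsic} form, in which the waiting time depends on the solution. It was found for the model equation in \cite{DB,DK}. DiBenedetto, Gianazza \& Vespri \cite{DGV1,DGV2,DGV} extended it to measurable coefficients in divergence form, in the optimal range $p>2N/(N+1)$; see also Kuusi \cite{Ku}. A non-divergence counterpart for $p>2$ was recently obtained by Arya \& Julin \cite{AJ}.

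The equation
\begin{equation}\label{Eq:model}
\rho(x,t)|u_t|^{q-2}u_t=\dvg\big(a(x)|Du|^{p-2}Du\big)
\end{equation}
with measurable $\rho$ and $a$ lies outside both theories. For $q\neq2$ this is so even if $\rho\equiv1$. In that case \eqref{Eq:model} is a doubly nonlinear evolution of the kind studied by Colli \& Visintin \cite{CV}. Hynd \& Lindgren \cite{HL} proved Lipschitz estimates in space for $q=p\ge2$ and $\rho\equiv a\equiv1$ by viscosity methods, and pointed out that a regularity theory for such equations had not been developed.

The question is whether the intrinsic Harnack inequality holds for \eqref{Eq:model} with constants that depend only on the bounds of the coefficients. We show that it does, in the degenerate, the homogeneous and the super-critical singular case.

\subsection{Statement of the results}
Let $E$ be an open subset of $\rr^N$, $N\ge1$, and let $E_T:=E\times(0,T)$. We consider
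\begin{equation}\label{Eq:1}
\rho(x,t)|u_t|^{q-2}u_t-\dvg\A(x,Du)=0\quad\text{weakly in }E_T,
\end{equation}
where $\rho$ is measurable and $\A=D_\xi\Phi$. The potential $\Phi(x,\xi)$ is measurable in $x$, and it is strictly convex and of class $C^1$ in $\xi$. For some $\Lambda\ge1$ we assume that
\begin{equation}\label{Eq:2}
\left\{
\begin{aligned}
&\Lambda^{-1}\le\rho(x,t)\le\Lambda,\\
&\Lambda^{-1}|\xi|^p\le p\,\Phi(x,\xi)\le\Lambda|\xi|^p,\\
&\Phi(x,s\xi)=s^p\Phi(x,\xi)\quad\text{for }s>0,
\end{aligned}\right.
\end{equation}
for a.e.~$(x,t)$ and all $\xi\in\rr^N$. The exponents are subject to
\begin{equation}\tag{R}\label{R}
p>1,\qquad q>1,\qquad (N-p)q<(N-1)p.
\end{equation}
This range contains all pairs with $q\le p$ and all pairs with $p\ge N$. For $q=2$ it reads $p>2N/(N+1)$. By the \emph{data} we mean $\{N,p,q,\Lambda\}$.

We write $K_r(y)$ for the open cube with center $y$ and edge $2r$, and $K_r:=K_r(0)$. The time scale attached to a level $k$ and a radius $r$ is
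\[
\theta(k,r):=k^{-d}r^b,\qquad\text{where }\ d:=\frac{p-q}{q-1},\quad b:=\frac{p}{q-1}.
\]
Our main result is the following.

\begin{theorem}\label{Thm:1}
Let $u$ be a non-negative, locally bounded, local weak solution to \eqref{Eq:1}, and let \eqref{Eq:2} and \eqref{R} hold. Then $u$ is continuous, and there exist positive constants $\gamma$, $\Theta_\pm$ and $R>\max\{1,\Theta_-\}$, depending only on the data, with the following property. If $u(x_o,t_o)>0$ and $\theta=\theta(u(x_o,t_o),r)$, then
\[
\gamma^{-1}\sup_{K_r(x_o)}u(\cdot,t_o-\Theta_-\theta)\le u(x_o,t_o)\le\gamma\inf_{K_r(x_o)}u(\cdot,t_o+\Theta_+\theta),
\]
provided that $K_{Rr}(x_o)\times(t_o-R\theta,t_o+\Theta_+\theta)\Subset E_T$.
\end{theorem}

The proof passes through an oscillation estimate for solutions of any sign. Set
\[
Q(\omega,r):=K_r(x_o)\times\big(t_o-\theta(\omega,r),t_o\big].
\]

\begin{theorem}\label{Thm:2}
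Let $u$ be a locally bounded, local weak solution to \eqref{Eq:1}, and let \eqref{Eq:2} and \eqref{R} hold. Then $u$ is locally H\"older continuous. There exist $\gamma>1$ and $\alpha_o>0$, depending only on the data, such that if $Q(\omega,r)\Subset E_T$ and $\essosc_{Q(\omega,r)}u\le\omega$, then
\[
\essosc_{Q(\omega,r')}u\le\gamma\,\omega\Big(\frac{r'}{r}\Big)^{\alpha_o}\quad\text{for all }r'\in(0,r).
\]
\end{theorem}

When $q\le p$, super-solutions also enjoy an expansion of positivity that depends on the measure density like a power.

\begin{theorem}\label{Thm:3}
Let $u$ be a non-negative, local weak super-solution to \eqref{Eq:1}, and let \eqref{Eq:2} hold with $1<q\le p$. There exist $c,\eta\in(0,1)$ and $\lambda,\Theta,R>1$, depending only on the data, with the following property. Suppose that for some $k,r>0$ and $\alpha\in(0,1]$,
\[
|[u\ge k]\cap Q|\ge\alpha|Q|,\quad\text{where }Q=K_r(x_o)\times\big(t_o,t_o+\theta(k,r)\big),
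\]
and put $h=c\,\alpha^\lambda k$. Then
\[
u\ge\eta h\quad\text{a.e. in }K_{2r}(x_o)\times\big(t_o+\Theta\,\theta(h,r),\,t_o+2\Theta\,\theta(h,r)\big),
\]
provided that $K_{Rr}(x_o)\times(t_o,t_o+2\Theta\,\theta(h,r))\Subset E_T$.
\end{theorem}

\begin{remark}
Since $\rho$ is only measurable, it may depend on the solution in any way. Thus the theorems cover $B(x,t,u,u_t)=\dvg\A(x,Du)$ whenever $B(x,t,u,0)=0$ and $\Lambda^{-1}|s|^q\le B(x,t,u,s)s\le\Lambda|s|^q$, with no monotonicity or continuity of $B$. With $q=2$ they also cover equations with hysteresis, $\partial_t(u+w)=\dvg\A(x,Du)$, as long as $w_tu_t\ge0$ and $|w_t|\le C|u_t|$.
\end{remark}

\begin{remark}
Theorem~\ref{Thm:1} is false if $(N-p)q>(N-1)p$. It is also false, for any $p$ and $q$, if $\Phi$ is allowed to be H\"older continuous in time with an exponent below $\frac12$. Both facts are shown in Section~\ref{S:ex}. In the borderline case $(N-p)q=(N-1)p$ the inequality is known to fail when $q=2$, cf.~\cite[Chapter~6]{DGV}. We do not treat the borderline for other $q$.
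\end{remark}

\subsection{Definitions of solution}\label{S:def}
A function
\[
u\in W^{1,q}_{\rm loc}\big(0,T;L^q_{\rm loc}(E)\big)\cap L^p_{\rm loc}\big(0,T;W^{1,p}_{\rm loc}(E)\big)
\]
is a local weak super(sub)-solution to \eqref{Eq:1} if
\[
\iint_{E_T}\big[\rho|u_t|^{q-2}u_t\,\zeta+\A(x,Du)\cdot D\zeta\big]\dx\dt\ge(\le)\,0
\]
for all non-negative $\zeta\in C_o^\infty(E_T)$. It is a solution if it is both. If $u$ is a sub-solution, then $-u$ is a super-solution for the potential $\Phi(x,-\xi)$.

We remove $\rho$ from the problem by means of the increasing function
\[
F(s):=\Lambda s_+^{q-1}-\Lambda^{-1}s_-^{q-1}.
\]
For $q=2$ this is the nonlinearity of Barenblatt's filtration equation, cf.~\cite{KPV}. Every super-solution satisfies
\begin{equation}\label{Eq:ext}
\dvg\A(x,Du)\le F(u_t).
\end{equation}
Given a cube $K$, let $\Sc(K\times[t_1,t_2])$ be the class of \emph{non-negative} functions
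\begin{equation}\label{Eq:space}
u\in W^{1,q}\big(t_1,t_2;L^q(K)\big)\cap L^p\big(t_1,t_2;W^{1,p}(K)\big)
\end{equation}
that satisfy \eqref{Eq:ext} for some $\Phi$ as above. We write $\Sc(K,t_1)$ when $t_2$ is not specified. Conclusions about such a function are then asserted only for times not exceeding $t_2$.

We always take the representative that is absolutely continuous in $t$ for a.e.~$x$. Inequalities between functions at a given time are meant a.e.~in $x$. By \eqref{R}, the embedding $W^{1,p}(K)\subset L^q(K)$ is compact. Hence \eqref{Eq:ext} can be tested, for a.e.~$t$, with all non-negative functions in $W^{1,p}_o(K)$.

\subsection{The measure estimate: obstruction and remedy}
The first step in \cite{KS} is a measure estimate on the set where a solution touches its convex envelope, cf.~\cite{Kr}. It uses second derivatives, which solutions to \eqref{Eq:1} do not have. Testing with truncations of $u$, as in \cite{DGV}, does not work either, because $\rho|u_t|^{q-2}u_t(u-k)_\pm$ is not a time derivative.

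We replace the convex envelope by the solution of an elliptic obstacle problem for $\dvg\A$. For non-local equations, envelopes defined by obstacle problems were used by Guillen \& Schwab \cite{GS}. Here the obstacle is the running minimum in time of $u$ plus a linear function of $t$, and the quantity that we follow is the \emph{energy} of the envelope. It increases only through contact points at which the obstacle is falling. At such points the equation bounds the speed of the fall. Thus the gain in energy is controlled by the measure of a sub-level set of $u$. This gives Lemma~\ref{Lm:DG}, which is the core of the paper.

The same energy yields a comparison principle with stationary barriers, which are provided by elliptic theory. After the exponential change of variables of \cite{DGV1,DGV2}, these barriers spread positivity in space and keep it for a short time. If $q>p$, a further barrier is needed to keep it for a long time. This is the only place where the full strength of \eqref{R} is used. Finally, a covering argument of Krylov--Safonov type is run in the intrinsic geometry of each level.

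\section{Preliminary estimates}
From now on \eqref{Eq:2} and \eqref{R} are in force, $q'=q/(q-1)$, and we write $\A(Dv)$ for $\A(x,Dv)$. The letter $\gamma$ stands for positive constants that depend only on the data, unless stated otherwise. The field $\A$ is strictly monotone, and
\[
\A(\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\qquad|\A(\xi)|\le\gamma|\xi|^{p-1}.
\]
Both \eqref{Eq:1} and \eqref{Eq:ext} keep their structure under
\[
u\mapsto k^{-1}u\big(y+rx,\,s+\theta(k,r)t\big).
\]
When a statement is used after this transformation, we say that it is applied \emph{at level $k$ and radius $r$}.

\subsection{Elliptic estimates}
We will use three classical facts, for which we refer to \cite{LU,Tr,MZ}.
\begin{itemize}
\item[(E1)] Let $s>\max\{1,N/p\}$. If $v\in W^{1,p}_o(K_4)$ and $-\dvg\A(Dv)\le f$ for a bounded $f\ge0$, then $v\le\gamma(s)\|f\|_{L^s}^{1/(p-1)}$.
\item[(E2)] If $0\le v\in W^{1,p}(K_4)$ and $-\dvg\A(Dv)\ge-\delta$ for a constant $\delta\ge0$, then
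\[
\Big(\int_{K_3}v^{p-1}\dx\Big)^{\frac1{p-1}}\le\gamma\Big(\essinf_{K_3}v+\delta^{\frac1{p-1}}\Big).
\]
\item[(E3)] If $0\le v\in W^{1,p}(O)$, $-\dvg\A(Dv)\le0$ and $O'\Subset O$, then, with $\gamma$ depending also on $O$ and $O'$,
\[
\essup_{O'}v^{q-1}\le\gamma\int_Ov^{q-1}\dx,\qquad\int_{O'}|Dv|^p\dx\le\gamma\int_Ov^p\dx.
\]
\end{itemize}
By (E1) applied to $\pm v$, we can fix $M\ge1$, depending only on the data, such that for $\delta\in(0,1)$,
\begin{equation}\label{Eq:M}
v\in W^{1,p}_o(K_4),\quad-\delta\le-\dvg\A(Dv)\le1\quad\Longrightarrow\quad-M\delta^{\frac1{p-1}}\le v\le M.
\end{equation}
For $\delta\in(0,1)$ and a measurable set $S\subset K_2$, put
\[
J_S(v):=\int_{K_4}\big[\Phi(x,Dv)-(\chi_S-\delta)v\big]\dx.
\]

\begin{lemma}\label{Lm:bar}
For every $\beta\in(0,1]$ there exist $\delta,c_1,c_2\in(0,1)$, depending only on the data and $\beta$, such that the following holds whenever $|S|\ge\beta$.
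\begin{itemize}
\item[(i)] There is $\zeta\in W^{1,p}_o(K_4)$ with $0\le\zeta\le1$ and $J_S(\zeta)\le-2c_1$.
\item[(ii)] If $v$ is as in \eqref{Eq:M} and $J_S(v)\le-c_1$, then $v\ge c_2$ in $K_3$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\zeta_o\in W^{1,p}_o(K_4)$ satisfy $0\le\zeta_o\le1$, $\zeta_o=1$ in $K_2$ and $|D\zeta_o|\le1$. For $s\in(0,1)$ we have $J_S(s\zeta_o)\le\gamma s^p-s\beta+s\delta|K_4|$. Fix $s$ with $\gamma s^{p-1}\le\beta/4$, and require $\delta|K_4|\le\beta/4$. Then (i) holds with $c_1=s\beta/4$.

If $J_S(v)\le-c_1$, then $\int_Sv\dx\ge c_1-\delta M|K_4|\ge c_1/2$ for $\delta$ small. Since $v\le M$, it follows that $\int_{K_3}v_+^{p-1}\dx\ge c$, with $c>0$ independent of $\delta$. Apply (E2) to $v+M\delta^{1/(p-1)}$. A last reduction of $\delta$ gives (ii).
\end{proof}

\subsection{A penalized obstacle problem}
Let $K$ be a cube and let $f,h\in L^{q'}(K)$ with $h\ge0$. For $\varphi\in L^q(K)$ define
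\[
J(v):=\int_K\big[\Phi(x,Dv)-fv\big]\dx,\qquad
\Pe(\varphi):=\min_{v\in W^{1,p}_o(K)}\Big\{J(v)+\int_Kh\,(v-\varphi)_+\dx\Big\}.
\]

\begin{lemma}\label{Lm:pen}
The minimum is attained at a unique $v$, and there is a function $\mu$ such that
\begin{equation}\label{Eq:EL}
-\dvg\A(Dv)=f-\mu,\qquad0\le\mu\le h,\qquad
\mu=\begin{cases}h&\text{on }[v>\varphi],\\0&\text{on }[v<\varphi].\end{cases}
\end{equation}
Moreover, for every $\tilde\varphi\in L^q(K)$,
\begin{equation}\label{Eq:subgr}
\Pe(\varphi)-\Pe(\tilde\varphi)\le\int_K\mu\,(\tilde\varphi-\varphi)\dx.
\end{equation}
\end{lemma}
\begin{proof}
The functional is strictly convex, continuous and coercive. The penalty is convex and continuous on $L^q(K)$, and its subgradients at $v$ are the functions $\mu$ described in \eqref{Eq:EL}. So \eqref{Eq:EL} follows from the rules of subdifferential calculus \cite[Chapter~I, Section~5]{ET}. By \eqref{Eq:EL}, $v$ minimizes $\tilde v\mapsto J(\tilde v)+\int_K\mu\tilde v\dx$. Hence for every $\tilde v\in W^{1,p}_o(K)$,
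\[
J(\tilde v)+\int_Kh(\tilde v-\tilde\varphi)_+\dx\ge J(\tilde v)+\int_K\mu(\tilde v-\tilde\varphi)\dx\ge J(v)+\int_K\mu(v-\tilde\varphi)\dx.
\]
Since $\mu(v-\varphi)=h(v-\varphi)_+$, the right-hand side equals $\Pe(\varphi)+\int_K\mu(\varphi-\tilde\varphi)\dx$.
\end{proof}

The next lemma is a weak substitute for the comparison of second derivatives at a contact point.

\begin{lemma}\label{Lm:contact}
Let $v\le\varphi$ be in $W^{1,p}(K)$, with $-\dvg\A(Dv)=f$ and $\dvg\A(D\varphi)\le H$, where $f,H\in L^{q'}(K)$. Then $H+f\ge0$ a.e.~on $[v=\varphi]$.
\end{lemma}
\begin{proof}
Let $0\le\zeta\in C_o^\infty(K)$ and $z_\varepsilon:=(1-(\varphi-v)/\varepsilon)_+$. Test both relations with $\zeta z_\varepsilon$ and add them. The term containing $Dz_\varepsilon$ is non-negative by monotonicity, and so
\[
\int_Kz_\varepsilon\big[\A(Dv)-\A(D\varphi)\big]\cdot D\zeta\dx\le\int_K(H+f)\zeta z_\varepsilon\dx.
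\]
As $\varepsilon\to0$ we have $z_\varepsilon\to\chi_{[v=\varphi]}$. The left-hand side tends to zero, because $Dv=D\varphi$ a.e.~on $[v=\varphi]$.
\end{proof}

\subsection{Comparison with stationary barriers}
The following proof combines the inequality of Lewy \& Stampacchia \cite{LS} with a chain rule for convex functionals as in \cite[Lemme~3.3]{Br}. We derive both in the form needed here.

\begin{proposition}\label{Prop:comp}
Let $\psi\ge0$ belong to the space \eqref{Eq:space}, with $\dvg\A(D\psi)\le H$ for some $H\in L^{q'}(K\times(t_1,t_2))$. Let $w\in W^{1,p}_o(K)$ satisfy $-\dvg\A(Dw)=f\in L^{q'}(K)$. Suppose that $w\le\psi(\cdot,t_1)$ and
\begin{equation}\label{Eq:comp}
H+f\le0\quad\text{a.e. on }[\psi<w]\cap[\psi_t<0].
\end{equation}
Then $w\le\psi(\cdot,t)$ for all $t\in[t_1,t_2]$.
\end{proposition}
\begin{proof}
The function $w$ is the unique minimizer of $J$ in $W^{1,p}_o(K)$. Extend $\psi$ by $\psi(t_1)$ for $t<t_1$, and define
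\[
\En(t):=\min\big\{J(v):\ v\in W^{1,p}_o(K),\ v\le\psi(t)\big\}.
\]
Then $J(w)\le\En\le0$, and $\En(t)=J(w)$ for $t\le t_1$. The function $\En$ is lower semicontinuous, because $J$ is coercive and weakly lower semicontinuous and $\psi$ is continuous with values in $L^q(K)$. It suffices to show that $\En\le J(w)$.

For a.e.~$t$, apply Lemma~\ref{Lm:pen} with $\varphi=\psi(t)$ and $h=h(t):=(H(t)+f)_+$. Testing with $(v-\varphi)_+\in W^{1,p}_o(K)$, we get
\[
\int_K\big[\A(Dv)-\A(D\varphi)\big]\cdot D(v-\varphi)_+\dx\le\int_K(H+f-h)(v-\varphi)_+\dx\le0.
\]
Thus $v\le\varphi$, and $\En(t)=\Pe(\psi(t))$. Testing with $(v-w)_+$ and using $\mu\ge0$, we also get $v\le w$.

Where $\mu>0$, we therefore have $\psi=v\le w$ and $H+f>0$. At a.e.~such point $\psi_t\ge0$. This follows from \eqref{Eq:comp} if $\psi<w$, while $\psi_t=0$ a.e.~on $[\psi=w]$. Hence $\mu\psi_t\ge0$.

Let $\tau>0$. Clearly $\En(t-\tau)\ge\Pe(\psi(t-\tau))$, and so \eqref{Eq:subgr} yields
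\[
\frac{\En(t)-\En(t-\tau)}{\tau}\le-\int_K\mu\,\frac{\psi(t)-\psi(t-\tau)}{\tau}\dx
\le\|h(t)\|_{L^{q'}}\Big\|\psi_t(t)-\frac{\psi(t)-\psi(t-\tau)}{\tau}\Big\|_{L^q}.
\]
The right-hand side tends to zero in $L^1(t_1,t_2)$ as $\tau\to0$. Integrating over $(t_1,s)$, we find
\[
\En(s)\le\liminf_{\tau\to0}\frac1\tau\int_{s-\tau}^s\En(t)\dt\le J(w)\quad\text{for every }s\in(t_1,t_2].\qedhere
\]
\end{proof}

\section{Propagation of positivity}
\subsection{A De Giorgi type lemma}
\begin{lemma}\label{Lm:DG}
For every $\beta\in(0,1]$ there exist $\Theta_o>0$ and $\nu_o,\eta_o\in(0,1)$, depending only on the data and $\beta$, with the following property. Let $u\in\Sc(K_4\times[0,\Theta_o])$, and let $S\subset K_2$ satisfy $|S|\ge\beta$. If
\[
\big|[u<1]\cap\big(S\times(0,\Theta_o)\big)\big|\le\nu_o,
\]
then $u(\cdot,\Theta_o)\ge\eta_o$ in $K_3$.
\end{lemma}
\begin{proof}
By scaling, it suffices to prove the statement with $[u<2M]$ in place of $[u<1]$. Take $\delta,c_1,c_2$ from Lemma~\ref{Lm:bar}. Define $\sigma\in(0,1)$ by $F(\sigma)=\delta$, and set
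\[
\Theta_o:=\frac M\sigma,\qquad\psi(x,t):=u(x,t)+\sigma(\Theta_o-t),\qquad\upsi(x,t):=\min_{0\le s\le t}\psi(x,s).
\]
Then $\psi(\cdot,0)\ge M$ and $\dvg\A(D\psi)\le H:=F(\psi_t+\sigma)$. The running minimum $\upsi$ is non-increasing in $t$ and belongs to $W^{1,q}(0,\Theta_o;L^q(K_4))$. Its time derivative equals $\psi_t$ a.e.~on $[\upsi=\psi]$, and vanishes a.e.~elsewhere.

For each $t$, apply Lemma~\ref{Lm:pen} in $K_4$ with $J=J_S$, $h=\chi_S$ and $\varphi=\upsi(t)$. Denote the resulting functions by $v^t$ and $\mu^t$, and put $\En(t):=\Pe(\upsi(t))$. We have
\[
-\dvg\A(Dv^t)=\chi_S-\delta-\mu^t\in[-\delta,1],
\]
so that $v^t\le M$ by \eqref{Eq:M}.

\emph{Step 1: $v^t\le\upsi(t)$.} Fix $t$. Suppose that $\psi(x,s)<v^t(x)$ for some $s\le t$. Then $\upsi(x,t)<v^t(x)$, and hence $\chi_S-\delta-\mu^t=-\delta$ at $x$. If also $\psi_t(x,s)<0$, then $H(x,s)\le F(\sigma)=\delta$. Thus \eqref{Eq:comp} holds on $(0,t)$ for $w=v^t$. Since $v^t\le M\le\psi(\cdot,0)$, Proposition~\ref{Prop:comp} gives the claim.

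\emph{Step 2: growth of the energy.} The functional $\Pe$ is Lipschitz continuous with respect to the $L^1$ norm, so $\En$ is absolutely continuous. By \eqref{Eq:subgr},
\[
\En'(t)\le\int_{K_4}\mu^t\,|\upsi_t|\dx\quad\text{for a.e. }t.
\]
Consider a point where the integrand is positive. There $x\in S$ and $v^t\ge\upsi=\psi$. By Step~1 it is a contact point, that is, $v^t=\psi$. In particular $u\le M$. By Lemma~\ref{Lm:contact}, $F(u_t)\ge-1$ at a.e.~such point, and therefore
\[
|\upsi_t|=\sigma-u_t\le1+\Lambda^{\frac1{q-1}}.
\]
As $\mu^t\le1$, an integration in time gives $\En(\Theta_o)\le\En(0)+\gamma\nu_o$.

\emph{Step 3: conclusion.} The function $\zeta$ of Lemma~\ref{Lm:bar} satisfies $\zeta\le1\le\upsi(0)$. Hence $\En(0)\le-2c_1$. Choose $\nu_o$ so that $\gamma\nu_o\le c_1$. Then $v:=v^{\Theta_o}$ satisfies $J_S(v)\le\En(\Theta_o)\le-c_1$. By Step~1 and Lemma~\ref{Lm:bar},
\[
u(\cdot,\Theta_o)=\psi(\cdot,\Theta_o)\ge v\ge c_2\quad\text{in }K_3.\qedhere
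\]
\end{proof}

\subsection{Propagation for a short time}
\begin{lemma}\label{Lm:short}
There exist $\Theta_1>0$ and $\eta_1\in(0,1)$, depending only on the data, such that if $u\in\Sc(K_3,0)$ and $u(\cdot,0)\ge1$ in $K_1$, then
\[
u\ge\eta_1\ \text{ in }K_{1/2}\times[0,\Theta_1]\qquad\text{and}\qquad u(\cdot,\Theta_1)\ge\eta_1\ \text{ in }K_2.
\]
\end{lemma}
\begin{proof}
After scaling, we may assume that $u\in\Sc(K_{12},0)$ and $u(\cdot,0)\ge M$ in $K_4$. The cubes in the conclusion then become $K_2$ and $K_8$. Take $\delta$ and $c_2$ from Lemma~\ref{Lm:bar} with $\beta=1$. Define $\lambda>0$ by $F(-\lambda c_2/2)=-1$, and set
\[
t(\tau):=\int_0^\tau e^{d\lambda s}\,\mathrm{d}s,\qquad U(x,\tau):=e^{\lambda\tau}u(x,t(\tau)).
\]
Since $U_\tau-\lambda U=e^{(1+d)\lambda\tau}u_t$ and $(1+d)(q-1)=p-1$, we have
\[
\dvg\A(DU)\le H:=F(U_\tau-\lambda U)\le F(U_\tau).
\]
In particular $U\in\Sc(K_{12},0)$. Let $\underline U$ be the running minimum of $U$. We claim that
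\begin{equation}\label{Eq:claim}
\big|[\underline U(\tau)\ge\tfrac12c_2]\cap K_1\big|\ge1\quad\Longrightarrow\quad\underline U(\tau)\ge c_2\ \text{ in }K_3.
\end{equation}
Indeed, let $S$ be the set on the left, and let $w$ minimize $J_S$ in $W^{1,p}_o(K_4)$. Then $w\le M\le U(\cdot,0)$, and $w\ge c_2$ in $K_3$ by Lemma~\ref{Lm:bar}. Up to time $\tau$, wherever $U_\tau<0$ we have $H\le F(-\lambda U)\le-\chi_S$. Hence Proposition~\ref{Prop:comp} applies with $f=\chi_S-\delta$, and \eqref{Eq:claim} follows.

The function $\underline U$ is continuous with values in $L^q$, and $|K_1|\ge2$. So the set of times at which $\underline U\ge c_2$ in $K_3$ is closed, and by \eqref{Eq:claim} it is also relatively open. It contains $0$. Therefore $U\ge c_2$ in $K_3$ at all times.

Now apply Lemma~\ref{Lm:DG} to $U$ at level $c_2$ and radius $3$, with $S=K_1$ and $\beta=1$. It gives $U(\cdot,\tau_1)\ge\eta_oc_2$ in $K_9$, where $\tau_1=\Theta_o\theta(c_2,3)$. Returning to $u$, we obtain both assertions with the final time $t(\tau_1)$.
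\end{proof}

\subsection{A barrier for the singular case}
If $q>p$, the time scale $\theta(k,r)$ shrinks with the level $k$. An iteration of Lemma~\ref{Lm:short} may then never get past a finite time. The next lemma prevents this.

\begin{lemma}\label{Lm:tail}
Let $q>p$. There exist $c_3\in(0,1)$ and $0<\sigma<p/(q-p)$, depending only on the data, with the following property. If $u\in\Sc(K_4\times[0,1])$ and $u\ge r^{-\sigma}$ in $K_r\times[0,1]$ for some $r\in(0,\frac12]$, then $u(\cdot,1)\ge c_3$ in $K_3$.
\end{lemma}
\begin{proof}
Condition \eqref{R} is equivalent to $(N-p)_+/(p-1)<p/(q-p)$. So we can fix $s>\max\{1,N/p\}$ such that
\[
\sigma:=\frac{N(s-1)}{s(p-1)}<\frac p{q-p}.
\]
Put $g:=(q-1)/(q-p)$. For $m>0$ to be chosen, let $w\in W^{1,p}_o(K_4)$ solve
\begin{equation}\label{Eq:w}
-\dvg\A(Dw)+F(gw)=m\,|K_r|^{-1}\chi_{K_r}.
\end{equation}
It exists as the minimizer of a convex functional, and testing with $w_-$ shows that $w\ge0$. By (E1), $w\le r^{-\sigma}$ if $m$ is small in terms of the data.

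\emph{Step 1: a lower bound for $w$.} By \eqref{R}, there is $j>(q-1)/(p-1)$ such that $W^{1,p}_o(K_4)\subset L^{pj}(K_4)$. Testing \eqref{Eq:w} with $\min\{w,k\}$ gives $\int|D\min\{w,k\}|^p\dx\le\Lambda km$. Hence
\[
|[w>k]|\le\gamma\min\big\{1,(mk^{1-p})^j\big\},\qquad\text{and so}\qquad\int_{K_4}F(gw)\dx\le\gamma m^{\frac{q-1}{p-1}}.
\]
Since $q>p$, we can now fix $m$, depending only on the data, such that the last integral is at most $m/2$.

Let $O':=K_2\setminus\overline{K}_{3/4}$ and $O'':=K_{3/2}\setminus\overline{K}_1$. Test \eqref{Eq:w} with a cutoff function that equals $1$ in $K_1$ and vanishes outside $K_{3/2}$. We obtain $m/2\le\gamma\int_{O''}|Dw|^{p-1}\dx$. Outside $\overline K_{1/2}$ we have $-\dvg\A(Dw)\le0$. Thus (E3) yields
\[
\essup_{O'}w\le\gamma\qquad\text{and}\qquad\int_{O'}w^p\dx\ge\gamma^{-1}.
\]
Consequently there are $c,\beta\in(0,1)$, depending only on the data, such that $S:=[w\ge c]\cap K_2$ has measure at least $\beta$.

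\emph{Step 2: comparison.} For $\varepsilon>0$ and $\tau\le0$, set $U(x,\tau):=e^{-g\tau}\big(u(x,e^\tau)+\varepsilon\big)$. Since $(g-1)(q-1)=g(p-1)$, we have
\[
\dvg\A(DU)\le H:=F(U_\tau+gU).
\]
If $\tau_1$ is sufficiently negative, then $U(\cdot,\tau_1)\ge w$. The set $[U<w]$ lies outside $K_r$, because $U\ge r^{-\sigma}\ge w$ in $K_r$. Hence on $[U<w]\cap[U_\tau<0]$ we have $H\le F(gw)=\dvg\A(Dw)$. Proposition~\ref{Prop:comp} gives $U\ge w$. Letting $\varepsilon\to0$, we find that $u(\cdot,t)\ge t^gw$ for $t\in(0,1]$.

In particular, $u\ge2^{-g}c$ on $S\times[\frac12,1]$. Choose $k\le2^{-g}c$ so small that $\Theta_o\theta(k,1)\le\frac12$, where $\Theta_o$ corresponds to the present $\beta$. This is possible as $d<0$. Lemma~\ref{Lm:DG}, applied at level $k$ and radius $1$ on the time interval ending at $t=1$, gives the conclusion with $c_3=\eta_ok$.
\end{proof}

\subsection{Propagation concluded}
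\begin{proposition}\label{Prop:long}
Let $u\in\Sc(K_R,0)$ and $u(\cdot,0)\ge1$ in $K_1$.
\begin{itemize}
\item[(i)] For every $\Theta>0$ there is $\eta>0$ such that $u\ge\eta$ in $K_{1/2}\times[0,\Theta]$, provided that $R$ is large. Here $\eta$ and $R$ depend only on the data and $\Theta$.
\item[(ii)] There exist $L\ge2$ and $\kappa,\Theta_2>0$ with $L^{b+d\kappa}\ge2$ such that $u(\cdot,\Theta_2)\ge L^{-\kappa}$ in $K_L$, provided that $R$ is large. These constants and $R$ depend only on the data.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose first that $q\le p$, so that $d\ge0$ and $b>1$. Apply Lemma~\ref{Lm:short} successively at the levels $\eta_1^j$, $j=0,1,\dots$, and radius $1$. Each step lasts $\Theta_1\eta_1^{-jd}\ge\Theta_1$, which proves (i). Assertion (ii) is contained in Lemma~\ref{Lm:short}, with $L=2$ and $2^{-\kappa}=\eta_1$.

Now let $q>p$, and suppose that $u\ge\varepsilon$ in $K_{1/2}\times[0,\tau]$ for some $\varepsilon,\tau>0$. For $R_1\ge1$, define $k$ by $\theta(k,R_1)=\tau$, that is,
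\[
k=\tau^{\frac{q-1}{q-p}}R_1^{-\frac p{q-p}}.
\]
Since $\sigma<p/(q-p)$, we can fix $R_1=R_1(\varepsilon,\tau)$ such that $k<1$ and $k(2R_1)^\sigma\le\varepsilon$. If $R\ge9R_1$, then Lemma~\ref{Lm:tail} at level $k$ and radius $R_1$ gives
\begin{equation}\label{Eq:spread}
u(\cdot,\tau)\ge c_3k\ \text{ in }K_{3R_1},\qquad\text{where }\ \theta(c_3k,3R_1)=c_4\tau,\quad c_4:=c_3^{-d}3^b.
\end{equation}
By Lemma~\ref{Lm:short} at level $c_3k$ and radius $3R_1$, we conclude that
\[
u\ge\min\{\varepsilon,\eta_1c_3k\}\quad\text{in }K_{1/2}\times\big[0,(1+c_4\Theta_1)\tau\big].
\]
The factor $1+c_4\Theta_1$ is independent of $\varepsilon$ and $\tau$. Starting from $\varepsilon=\eta_1$ and $\tau=\Theta_1$, finitely many repetitions prove (i).

For (ii), use (i) and \eqref{Eq:spread} with $\tau=\Theta_2:=2/c_4$. Put $L:=3R_1$, and define $\kappa$ by $L^{-\kappa}=c_3k$. Then $L^{b+d\kappa}=\theta(L^{-\kappa},L)=2$.
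\end{proof}

From now on $\kappa$ is the constant in (ii), and $b_*:=b+d\kappa>0$.

\begin{proposition}\label{Prop:chain}
There exists $\Theta_3>0$, depending only on the data, such that for every $\Theta>\Theta_3$ there are $R,\eta>0$, depending only on the data and $\Theta$, with the following property. Let $u\in\Sc(K_R,s)$, $y\in\overline K_1$, $r\in(0,1]$ and $h>0$. If $u(\cdot,s)\ge hr^{-\kappa}$ in $K_r(y)$, then
\[
u\ge\eta h\quad\text{in }K_2\times\big[s+\Theta_3\theta(h,1),\,s+\Theta\,\theta(h,1)\big].
\]
\end{proposition}
\begin{proof}
We may assume that $h=1$. Set $r_j:=L^jr$, and let $n$ be the first index with $r_n\ge6$. Proposition~\ref{Prop:long}(ii), applied at level $r_j^{-\kappa}$ and radius $r_j$ for $j<n$, gives
\[
u(\cdot,s_j)\ge r_j^{-\kappa}\ \text{ in }K_{r_j}(y)\quad\text{for }j\le n,\qquad\text{where }s_o=s,\quad s_{j+1}=s_j+\Theta_2r_j^{b_*}.
\]
Since $L^{b_*}\ge2$, we have $s_n-s\le2\Theta_26^{b_*}=:\Theta_3$. Moreover, $u(\cdot,s_n)\ge(6L)^{-\kappa}$ in $K_6(y)$. Since $K_2\subset K_3(y)$, Proposition~\ref{Prop:long}(i) at level $(6L)^{-\kappa}$ and radius $6$ completes the proof.
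\end{proof}

\section{From measure information to pointwise information}
We first put Lemma~\ref{Lm:DG} in a form suited to a covering argument.

\begin{lemma}\label{Lm:stack}
There exist $\Theta_4>0$ and $\nu\in(0,1)$, depending only on the data, such that for every $m\ge1$ there are $R_m>0$ and $\eta_m\in(0,1)$ with the following property. Let
\[
P=K_r(y)\times(s-\ell,s),\qquad\Theta_4\theta(k,r)\le\ell<2\Theta_4\theta(k,r).
\]
If $u\in\Sc(K_{R_mr}(y),s-\ell)$ and $|[u<k]\cap P|\le\nu|P|$, then
\[
u\ge\eta_mk\quad\text{in }K_{3r}(y)\times[s,s+m\ell].
\]
\end{lemma}
\begin{proof}
Take the constants of Lemma~\ref{Lm:DG} for $\beta=1$, and put $\Theta_4:=2^b\Theta_o$ and $\nu:=\min\{\frac12,\nu_o/(2\Theta_o)\}$. That lemma, applied with $S=K_{1/2}$ at level $k$ and radius $2r$, gives $u(\cdot,s)\ge\eta_ok$ in $K_{6r}(y)$. Since $m\ell\le\gamma m\,\theta(\eta_ok,6r)$, it remains to apply Proposition~\ref{Prop:long}(i) at level $\eta_ok$ and radius $6r$.
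\end{proof}

The next proof uses the stacked covering of \cite{KS}; see also \cite{IS}. The shape of the cylinders is changed at each level.

\begin{proposition}\label{Prop:cover}
Let $W:=K_1\times(0,1)$. There exist $c\in(0,1)$ and $\kappa_o,R>1$, depending only on the data, with the following property. If $u\in\Sc(K_R\times[0,2])$ and $|[u\ge1]\cap W|\ge\alpha|W|$ for some $\alpha\in(0,1]$, then there are $y\in K_1$ and $s\in(0,1]$ such that
\[
u(\cdot,s)\ge\varepsilon\ \text{ in }K_\varepsilon(y),\qquad\text{where }\varepsilon=c\,\alpha^{\kappa_o}.
\]
\end{proposition}
\begin{proof}
Fix an integer $n$ such that $\vartheta:=(1-\nu)(1+\frac1n)<1$. Put $m:=2^{b+1}(n+1)$ and $R:=R_m+1$. Define
\[
k_j:=\eta_m^j,\qquad E_j:=[u\ge k_j]\cap W,\qquad\tau:=\alpha\min\Big\{\frac1m,\frac{\vartheta^{-1}-1}{2n}\Big\}.
\]
The sets $E_j$ increase with $j$, so $|E_j|\ge\alpha|W|$.

Fix $j$. For $i\ge0$, let $\ell_i$ be the power of two that lies in $[\Theta_4\theta(k_j,2^{-i}),2\Theta_4\theta(k_j,2^{-i}))$. Then $\ell_{i+1}\le\ell_i\le2^{b+1}\ell_{i+1}$. Let $i_o\ge0$ be the first index with $\ell_{i_o}\le\tau$. For $i\ge i_o$, a cylinder of generation $i$ is the product of a dyadic sub-cube of $K_1$ of edge $2^{1-i}$ and a dyadic sub-interval of $(0,1)$ of length $\ell_i$. Up to null sets, the generations are nested partitions of $W$.

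Call such a cylinder $P$ \emph{dense} if $|P\setminus E_j|\le\nu|P|$. Lemma~\ref{Lm:stack} applies at level $k_j$ to every dense cylinder, and it concerns only times up to $1+m\tau\le2$. There are two alternatives.

\emph{First alternative: some cylinder of generation $i_o$ is dense.} Then
\begin{equation}\label{Eq:stop}
u(\cdot,s)\ge k_{j+1}\ \text{ in }K_r(y),\qquad r=2^{-i_o},
\end{equation}
for some $y\in K_1$ and $s\in(0,1]$. Either $r=1$, or $2\Theta_4\theta(k_j,2r)>\ell_{i_o-1}>\tau$. In both cases
\begin{equation}\label{Eq:r}
r^b\ge\gamma^{-1}\alpha\,k_j^{|d|}.
\end{equation}

\emph{Second alternative: no cylinder of generation $i_o$ is dense.} By the differentiation theorem for nested partitions, a.e.~point of $E_j$ lies in a maximal dense cylinder $P=K_r(y)\times(s-\ell,s)$. Its parent $\bar P=\bar K\times(\bar s-\bar\ell,\bar s)$ exists and is not dense. The maximal ones among these parents are disjoint, and hence
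\[
|E_j|\le(1-\nu)\Big|\bigcup\bar P\Big|.
\]
Consider the stacks $\widehat P:=\bar K\times(\bar s,\bar s+n\bar\ell)$. We have
\[
\bar K\subset K_{3r}(y),\qquad s\le\bar s\le s+\bar\ell,\qquad(n+1)\bar\ell\le m\ell.
\]
Thus $u\ge k_{j+1}$ in $\widehat P$ by Lemma~\ref{Lm:stack}. Since $\widehat P\subset K_1\times(0,1+n\tau)$, this yields
\[
\Big|\bigcup\widehat P\Big|\le|E_{j+1}|+n\tau|W|.
\]
Next we claim that $|\bigcup\bar P|\le(1+\frac1n)|\bigcup\widehat P|$. Fix $x$, and let $(t',t'')$ be a component of the section of $\bigcup\widehat P$ at $x$. Each stack contributing to it has $\bar\ell\le(t''-t')/n$. So the section of the corresponding parent lies in $(t'-(t''-t')/n,\,t'')$. Summing over the components and integrating in $x$ proves the claim. Altogether $|E_j|\le\vartheta(|E_{j+1}|+n\tau|W|)$, and by the choice of $\tau$,
\[
|E_{j+1}|\ge\tfrac12(1+\vartheta^{-1})|E_j|.
\]

Since $\alpha|W|\le|E_j|\le|W|$, the first alternative must occur for some $j\le\gamma(1+|\ln\alpha|)$. For this $j$ we have $k_{j+1}\ge\gamma^{-1}\alpha^\gamma$, and the conclusion follows from \eqref{Eq:stop} and \eqref{Eq:r}.
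\end{proof}

\section{Proofs of the theorems}
\subsection{Reduction of oscillation and proof of Theorem~\ref{Thm:2}}
Let $\varepsilon$ be given by Proposition~\ref{Prop:cover} for $\alpha=\frac12$, and put
\[
h:=\varepsilon^{1+\kappa},\qquad\Theta:=2+\Theta_3\theta(h,1).
\]
Let $u$ be a solution with $0\le u\le2$ in $K_R\times[0,\Theta]$, where $R$ is large in terms of the data. One of the functions $u$ and $2-u$ is at least $1$ on half of $W$, and both belong to $\Sc(K_R\times[0,\Theta])$. By Propositions~\ref{Prop:cover} and~\ref{Prop:chain}, this function is bounded from below in $K_2\times[\Theta-1,\Theta]$ by a constant $2\eta\in(0,1)$ that depends only on the data. Hence, with $\xi:=1-\eta$,
\[
\essosc_{K_1\times(\Theta-1,\Theta]}u\le2\xi.
\]

Now suppose that $\essosc_{Q(\omega,r)}u\le\omega$. Apply the above to $u$ minus its essential infimum, at level $\omega/2$ and radius $\lambda_1r$, with the final time placed at $t_o$. The cylinder involved lies in $Q(\omega,r)$ if $\lambda_1$ is small in terms of the data. For a smaller constant $\lambda\in(0,1)$ we obtain
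\[
\essosc_{Q(\xi\omega,\lambda r)}u\le\xi\omega,\qquad Q(\xi\omega,\lambda r)\subset Q(\omega,r).
\]
By induction, the oscillation in $Q(\xi^n\omega,\lambda^nr)$ is at most $\xi^n\omega$. This cylinder contains $Q(\omega,\lambda_*^nr)$, where $\lambda_*:=\lambda\min\{1,\xi^{-d/b}\}$. The asserted estimate follows with $\alpha_o=\ln\xi/\ln\lambda_*$. As $u$ is locally bounded, $\omega$ and $r$ can be chosen uniformly for vertices in a compact set. Therefore $u$ has a locally H\"older continuous representative.\qed

\subsection{Proof of Theorem~\ref{Thm:1}}
Continuity follows from Theorem~\ref{Thm:2}. After scaling we may assume that $(x_o,t_o)=(0,0)$, $u(0,0)=1$ and $r=1$.

\emph{The forward inequality.} We select a point at which $u$ is nearly maximal on its own scale, as in \cite{KS,DB}. On $\overline K_1\times[-1,0]$ define
\[
\phi(x,t):=\min\Big\{1-\max_i|x_i|,\ (1+t)^{1/b_*}\Big\}.
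\]
Let $u\phi^\kappa$ attain its maximum at $(y,s)$, and put $k_*:=u(y,s)$ and $\phi_*:=\phi(y,s)$. Since $\phi(0,0)=1$, we have $k_*\phi_*^\kappa\ge1$. Thus $k_*^{-1/\kappa}\le\phi_*\le1$. In the cylinder
\[
D:=K_{\phi_*/2}(y)\times\big(s-\tfrac12\phi_*^{b_*},s\big]
\]
we have $\phi\ge\phi_*\min\{\frac12,2^{-1/b_*}\}$. Consequently $0\le u\le\omega:=\gamma_1k_*$ in $D$, where $\gamma_1$ depends only on the data.

Let $r_1:=c\,k_*^{-1/\kappa}$. Then
\[
r_1\le c\,\phi_*,\qquad\theta(\omega,r_1)=\gamma_1^{-d}c^bk_*^{-b_*/\kappa}\le\gamma_1^{-d}c^b\phi_*^{b_*}.
\]
So for a small $c$ depending only on the data, the cylinder $Q(\omega,r_1)$ with vertex $(y,s)$ lies in $D$. By Theorem~\ref{Thm:2}, there is $c'\in(0,c)$, depending only on the data, such that
\[
u(\cdot,s)\ge\tfrac12k_*\ \text{ in }K_{r_2}(y),\qquad r_2:=c'k_*^{-1/\kappa}\le1.
\]
Observe that $\frac12k_*=hr_2^{-\kappa}$, where $h:=\frac12(c')^\kappa$ depends only on the data. Set $\Theta_+:=\Theta_3\theta(h,1)$, and apply Proposition~\ref{Prop:chain} with $\Theta=(\Theta_++1)/\theta(h,1)$. Since $s\in[-1,0]$, it gives $u(\cdot,\Theta_+)\ge\eta h$ in $K_2$. This is the forward inequality, with the constant $\gamma_+:=(\eta h)^{-1}$. The argument used the solution only in $K_{R_+}\times[-1,\Theta_+]$, for some $R_+$ depending only on the data.

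\emph{The backward inequality.} We deduce it by continuity, as in \cite{DGV}. Let $\eta$ be given by Proposition~\ref{Prop:long}(i) for $\Theta=2^b\Theta_+$, and put
\[
k:=2\max\{\gamma_+,\eta^{-1}\},\qquad\Theta_-:=\Theta_+\theta(k,2)=2^b\Theta_+\theta(k,1).
\]
Take $R$ so large that all the cylinders below lie in the domain. If $u(y,-\Theta_-)=k$ for some $y\in K_1$, then the forward inequality with this vertex and radius $2$ gives $u(0,0)\ge k/\gamma_+\ge2$. If $u(\cdot,-\Theta_-)>k$ throughout $K_1$, then Proposition~\ref{Prop:long}(i) at level $k$ and radius $1$ gives $u(0,0)\ge\eta k\ge2$. Both cases contradict $u(0,0)=1$. As $u$ is continuous and $K_1$ is connected, $u(\cdot,-\Theta_-)<k$ in $K_1$. The theorem follows with $\gamma=k$.\qed

\subsection{Proof of Theorem~\ref{Thm:3}}
We may assume that $(x_o,t_o)=(0,0)$ and $k=r=1$. Let $y$, $s$ and $\varepsilon$ be given by Proposition~\ref{Prop:cover}. Put $h:=\varepsilon^{1+\kappa}$, which is of the stated form, and $\Theta:=\Theta_3+1$. Since $d\ge0$ and $h\le1$, we have $\theta(h,1)\ge1\ge s$. Proposition~\ref{Prop:chain}, with $2\Theta$ in place of $\Theta$, gives $u\ge\eta h$ in $K_2$ for all times between $\Theta\,\theta(h,1)$ and $2\Theta\,\theta(h,1)$.\qed

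\section{Two examples}\label{S:ex}
\subsection{The range of exponents}
Let $(N-p)q>(N-1)p$, so that $p<N$ and $q>p$. Put
\[
z:=|x|^{\frac p{p-1}},\qquad f(x):=(1+z)^{-\frac{p-1}{q-p}}.
\]
A direct computation gives
\[
-\dvg\big(|Df|^{p-2}Df\big)=\Big(\frac p{q-p}\Big)^{p-1}\Big[N-\frac{p(q-1)}{q-p}\,\frac z{1+z}\Big]f^{q-1}.
\]
By the assumption on the exponents, the bracket lies between two positive constants. Hence
\[
u(x,t):=(-t)_+^{\frac{q-1}{q-p}}f(x)
\]
solves \eqref{Eq:model} in $\rr^{N+1}$, with $a\equiv1$ and with $\rho=\rho(x)$ between two positive constants. We have $u(0,-1)=1$, while $u$ vanishes for $t\ge0$. Taking $r$ large, we see that the forward inequality fails for any choice of the constants.

\subsection{Time dependent potentials}
The following traveling wave is an explicit nonlinear version of the mechanism found in \cite{CS}. The function
\[
g(\vartheta):=|1+2\cos\vartheta|^{q-2}(1+2\cos\vartheta)
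\]
changes sign. So there is a positive, two-valued, $2\pi$-periodic function $\rho_o$, depending only on $q$, such that $\rho_og$ has a periodic primitive $G$. For $V>0$ and small $\varepsilon>0$, set
\[
\vartheta:=\frac{V^{q-1}}{\varepsilon}x_1-\frac{V^q}{\varepsilon^2}t,\qquad
u:=k+x_1-Vt+2\varepsilon^2V^{1-q}\sin\vartheta,\qquad
a:=\frac{1-\varepsilon G(\vartheta)}{(1+2\varepsilon\cos\vartheta)^{p-1}}.
\]
Then $u_t=-V(1+2\cos\vartheta)$ and $u_{x_1}=1+2\varepsilon\cos\vartheta$. It follows that
\[
\rho_o(\vartheta)|u_t|^{q-2}u_t=-V^{q-1}G'(\vartheta)=\dvg\big(a|Du|^{p-2}Du\big).
\]
Moreover, $|a-1|\le\gamma\varepsilon$ and $|a_t|\le\gamma\varepsilon^{-1}V^q$. Hence for $\sigma\in(0,\frac12)$,
\[
|a(x,t)-a(x,s)|\le\gamma\,\varepsilon^{1-2\sigma}V^{q\sigma}|t-s|^\sigma.
\]
Given any $R$ and $\Theta_+$, take $k$ large and $V:=(k-R-2)/(\Theta_+\theta(k,1))$. Then take $\varepsilon$ so small that $\frac12\le a\le2$, the above H\"older constant is at most $1$, and $2\varepsilon^2V^{1-q}\le1$. We find that $u\ge1$ for $x\in\overline K_R$ and $t\le\Theta_+\theta(k,1)$, while
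\[
u(0,0)=k,\qquad u\big(0,\Theta_+\theta(k,1)\big)\le R+3.
\]
Since $k$ is arbitrary, no forward Harnack inequality holds uniformly for such coefficients.

\end{document}
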